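\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The Optimal Ratio for Multi-objective Non-monotone Submodular Maximization under Matroid and Knapsack Constraints is $2\sqrt3-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any fixed number of monotone submodular functions, the best ratio that can be guaranteed simultaneously for all of them under a matroid constraint is $1-1/e$. We determine the corresponding constant without monotonicity. For every fixed number $m\ge2$ of non-negative submodular objectives, it is exactly $2\sqrt3-3\approx0.4641$. Our randomized polynomial-time algorithm attains $2\sqrt3-3-\eps$ under a matroid constraint together with any fixed number of knapsack constraints. Conversely, a ratio of $2\sqrt3-3+\eps$ requires exponentially many value queries, already for two objectives and a cardinality constraint. The algorithm combines an affine comparison of Aggarwal and Du with a reduction to functions with small marginal values and a matroid rounding procedure that has a lower-tail bound for non-monotone functions.
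\end{abstract}

\section{Introduction}

A set function $f:2^{\N}\to\R$ is submodular if $f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$ for all $S,T\subseteq\N$. Coverage functions, cut functions and many measures of diversity have this property. The usual way to maximize such a function under constraints is to optimize its multilinear extension over a polytope and then round the result.

For \emph{monotone} functions this method is optimal. It gives $1-1/e$ under a matroid constraint \cite{CCPV11}, and polynomially many value queries cannot do better \cite{NW78}. Chekuri, Vondr\'ak and Zenklusen \cite{CVZ10} showed that the same constant holds for any fixed number of objectives at once. This multi-objective problem arises whenever one solution must serve several groups or scenarios, and it includes the maximization of $\min_j f_j(S)$. Some bound on the number of objectives is necessary \cite{KMGG08}.

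For \emph{non-monotone} functions, the search for the right constant has taken much longer. For one objective under a matroid constraint, the ratio rose from $1/e$ \cite{FNS11} to $0.385$ \cite{BF19} and $0.401$ \cite{BF24}. Chen, Gao, Lin, Sun and Zhang \cite{CGLSZ26a} obtained $0.385-\eps$ for a matroid and $1/e-\eps$ for a knapsack deterministically, and they identified rounding under several budgets as the obstacle to extending their approach. The deterministic ratio for matroids was then raised to $0.401$ \cite{CLSZ26}. Affine comparison inequalities have since given $4/9$ \cite{AL26} and $2\sqrt3-3$ \cite{AD26}. The hardness bound fell from $0.478$ \cite{OV11} to $8/17$ \cite{FK26} and to about $0.47044$ \cite{AL26}. Most recently, Chen et al.\ \cite{CGLSZ26b} characterized the optimal single-objective ratio as a variational constant $\chi$. Its value is known only to lie between $2\sqrt3-3$ and about $0.47044$.

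These results do not settle the problem for several objectives. Running a single-objective algorithm on weighted sums yields a distribution that is good for every objective in expectation, but no one set in its support need be good for all of them. Moreover, the enumeration and concentration arguments of \cite{CVZ10} use monotonicity. This leaves the following question.

\emph{Which constant replaces $1-1/e$ when several non-monotone submodular functions must be maximized by the same feasible set?}

\paragraph{Our Contribution.}
We answer this question exactly. The input consists of non-negative submodular functions $f_1,\dots,f_m$, targets $V_1,\dots,V_m>0$, and constraints of two kinds.
\begin{itemize}
\item \textbf{A matroid constraint.} The solution must be independent in a matroid $\M$ on $\N$.
\item \textbf{Knapsack constraints.} The solution $S$ must satisfy $w_k(S)\le B_k$ for $k=1,\dots,d$, where each $w_k$ is a non-negative additive weight function. We allow $d=0$.
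\end{itemize}
A set is \emph{feasible} if it satisfies all of these constraints. The targets are \emph{achievable} if some feasible set $O$ has $f_j(O)\ge V_j$ for every $j$. Throughout, $\alpha=2\sqrt3-3$.

\begin{theorem}\label{thm:alg}
Fix $m\ge1$, $d\ge0$ and $\eps>0$. If the targets are achievable, then with probability at least $1/2$, Algorithm~\ref{alg:main} returns a feasible set $S$ with $f_j(S)\ge(\alpha-\eps)V_j$ for every $j$. It runs in polynomial time.
\end{theorem}

The output can be checked, so repetition makes the failure probability exponentially small. A geometric search over a common target gives an $(\alpha-\eps)$-approximation for $\max_S\min_jf_j(S)$, in time polynomial in the input size and the bit length of the function values. The constant cannot be improved.

\begin{theorem}\label{thm:hard}
Fix $m\ge2$ and $\eps>0$. Suppose that a randomized algorithm, given achievable targets under a cardinality constraint, returns with constant probability a feasible set $S$ with $f_j(S)\ge(\alpha+\eps)V_j$ for every $j$. Then it makes $\exp(\Omega_\eps(n))$ value queries on some instances with $n$ elements, for arbitrarily large $n$. This holds even if all targets are equal.
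\end{theorem}

\begin{table}[ht]
\centering\small
\caption{Approximation under a matroid constraint, with $\eps$ omitted and $m$ fixed.}
\medskip
\begin{tabular}{llll}
\hline
Objectives & Algorithm & Hardness & Reference\\ \hline
$m\ge1$, monotone & $1-1/e$ & $1-1/e$ & \cite{CCPV11,CVZ10,NW78}\\
$m=1$, non-monotone & $2\sqrt3-3$ & $\approx0.47044$ & \cite{AD26,AL26}\\
$m=1$, non-monotone & $\chi$ (value unknown) & $\chi$ & \cite{CGLSZ26b}\\
$m\ge2$, non-monotone & $2\sqrt3-3$ & $2\sqrt3-3$ & \textbf{This paper}\\ \hline
\end{tabular}
\end{table}

Theorem~\ref{thm:hard} needs two objectives, so we do not determine $\chi$. Also, unlike the algorithms of \cite{CGLSZ26a}, ours is randomized.

The algorithm has three stages. First, after guessing constantly many elements inside and outside $O$, we replace each objective by a submodular minorant whose marginal values are all tiny. Second, we find one fractional point that is good for all the minorants. Here we use the affine comparison of Aggarwal and Du \cite{AD26}. The point it evaluates does not depend on the objective, so any objective that is not yet satisfied supplies a direction towards $O$. Third, we round one binary digit at a time. We show that this keeps every non-monotone function with small marginal values close to or above its fractional value.

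The comparison inequality is not ours. We include a short, complete proof because we need it at the exact constant, with a vector that can be sampled. For the lower bound, we distribute the three kinds of hyperedges in the instance of Feldman and Kuhnle \cite{FK26} between two objectives and apply the symmetry-gap method of Vondr\'ak \cite{Von13}. Aggarwal and Du showed that $2\sqrt3-3$ is the limit of objective-independent maps. Theorem~\ref{thm:hard} shows that with two objectives it is the limit of all polynomial-query algorithms.

\paragraph{Organization.}
Section~2 collects notation and standard facts. Section~3 proves the comparison inequality. Section~4 presents the three stages of the algorithm and proves Theorem~\ref{thm:alg}. Section~5 proves Theorem~\ref{thm:hard}, and Section~6 lists open problems.

\section{Preliminary}

Let $n=|\N|$. Functions are given by value oracles and the matroid by an independence oracle. Scalar real arithmetic has unit cost. We write
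\[
f(X\mid T)=f(T\cup X)-f(T),\qquad \partial_if(T)=f(T+i)-f(T-i).
\]
A function is \emph{$\eta$-Lipschitz} if $|\partial_if(T)|\le\eta$ for all $i$ and $T$.

\paragraph{Matroid Polytope.}
The polytope $\cP(\M)$ consists of the vectors $z\ge0$ with $z(T)\le\operatorname{rank}(T)$ for all $T$. It has a polynomial-time separation algorithm. A set is \emph{tight} at $z$ if its inequality holds with equality. The intersection of two tight sets is tight.

\paragraph{Multilinear Extension.}
The multilinear extension $F(z)$ is the expected value of $f$ on a set that contains each $i$ independently with probability $z_i$. If $f$ is submodular, then $\nabla F$ is coordinatewise non-increasing. If $f$ is also non-negative, then $F(\lambda z)\ge\lambda F(z)$ for $\lambda\in[0,1]$.

\begin{lemma}[\cite{FMV11}]\label{lem:quarter}
For a non-negative submodular function, the average of its values over all sets is at least a quarter of its maximum.
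\end{lemma}

\paragraph{Lov\'asz Extension.}
The Lov\'asz extension is $\hat f(z)=\int_0^1f(\{i:z_i>\lambda\})\,d\lambda$. An ordering of $\N$ defines a \emph{chain function} $\ell(z)=f(\emptyset)+\sum_iz_i\,f(i\mid\text{predecessors of }i)$. We identify sets with their indicator vectors.

\begin{lemma}[\cite{Edm70,Lov83}]\label{lem:lovasz}
Let $f$ be submodular.
\begin{enumerate}
\item[(a)] If a random set $T$ has marginals $z$, then $\E f(T)\ge\hat f(z)$.
\item[(b)] Every chain function satisfies $\ell(T)\le f(T)$, with equality on prefixes. If the ordering sorts $z$ non-increasingly, then $\ell(z)=\hat f(z)$.
\item[(c)] If $f\ge0$, then $\hat f(z)\ge(1-\|z\|_\infty)f(\emptyset)$.
\end{enumerate}
\end{lemma}

\section{The Affine Comparison}

Put $b=\sqrt3/2$, $s=1-b$ and $\Gamma=1/\alpha$. We will use the identities
\[
\Gamma=1+\frac1b=1+b+\frac1{4b},\qquad \Gamma s=\frac1{4b},\qquad 1-\alpha=\frac1{1+b}=4s,\qquad \Big(\frac12-s\Big)^2=s.
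\]
For $x\in[0,1]^{\N}$, define $h(x)$ by
\[
h(x)_i=\begin{cases}1-e^{-x_i}&\text{if }x_i\le s,\\ x_i/(b+x_i)&\text{if }x_i>s.\end{cases}
\]
Note that $0\le h(x)\le x$.

\begin{theorem}[cf.\ \cite{AD26}]\label{thm:compare}
For every non-negative submodular $f$ and every $x\in[0,1]^{\N}$, there is a vector $g$ such that
\[
f(O)\le\Gamma F(h(x))+\langle g,\one_O-x\rangle\qquad\text{for all }O\subseteq\N.
\]
If $f$ is $1$-Lipschitz, one can sample in polynomial time a vector $\hat g$ with $\E\hat g=g$ and $\|\hat g\|_\infty\le C$, where $C$ is an absolute constant.
\end{theorem}

The form of $h$, the normalization below, the averaging along a path, and the treatment of the terms $Q$ and $Z$ follow \cite{AD26}. The element-by-element comparisons go back to double greedy \cite{BFNS15} and to \cite{AL26}, and the path is that of measured continuous greedy \cite{FNS11}. Our proof differs in its use of the auxiliary set $R'$ in Lemma~\ref{lem:slice}, which allows a closed-form averaging schedule.

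Fix $f$ and $x$, and write $y=h(x)$ and $o=\one_O$. For quantities $X$ and $Y$ that may depend on $O$, we write $X\preceq Y$ if there is a vector $g$, independent of $O$, with $X\le Y+\langle g,o-x\rangle$ for all $O$. This relation is transitive and is preserved by non-negative combinations. A nonzero vector enters only when we replace $o_i$ by $x_i$ in an affine expression whose coefficients do not depend on $O$.

\subsection{Normalization}

Let $\cL=\{i:x_i>s\}$ and $\cS=\N\setminus\cL$, and put $\gamma_i=y_i-\alpha x_i$. The function $p\mapsto p/(b+p)-\alpha p$ is concave and equals $s(1-\alpha)$ at both $p=s$ and $p=1$. Hence
\[
s(1-\alpha)\le\gamma_i\le1-\alpha\quad(i\in\cL),\qquad 0\le\gamma_i\le s(1-\alpha)\quad(i\in\cS).
\]
Order $\N$ by non-increasing $\gamma_i$, with $\cL$ first. Let $\ell$ be the chain function of this ordering and let $[i]$ be its $i$-th prefix. With $\gamma_{n+1}=0$, summation by parts gives
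\[
\ell(y)-\alpha\ell(x)=(1-\alpha-\gamma_1)f(\emptyset)+\sum_{i=1}^n(\gamma_i-\gamma_{i+1})f([i])\ge0.
\]
Thus $\ell(O)\preceq\Gamma\ell(y)$. It remains to treat $f-\ell$, which is non-negative and submodular. We may therefore assume that $f(\cL)=0$.

For $T\subseteq\cL$ and $B\subseteq\cS$, let
\[
H(T,B)=f(T\cup B)-f(\cL\cup B).
\]
This function is submodular in $T$, non-decreasing in $B$, and zero at $T=\cL$. Write $O_\cL=O\cap\cL$ and $O_\cS=O\cap\cS$.

Give each $i\in\cS$ an independent exponential clock of rate $x_i$, and let $B_t$ contain the elements whose clocks have rung by time $t$. Define
\[
\varphi_t(T)=\E H(T,B_t),\qquad \pi_t(T)=\E H(T,B_t\cup O_\cS)-\varphi_t(T).
\]
Both functions vanish at $\cL$, and $\varphi_t$ does not depend on $O$. The functions $\varphi_t$ and $\varphi_t+\pi_t$ are submodular. By submodularity of $f$, the function $\pi_t$ is non-increasing in $T$. Since $H$ is non-decreasing in $B$,
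\begin{equation}\label{eq:earlier}
H(T,O_\cS)\le\varphi_{t'}(T)+\pi_{t'}(T)\le\varphi_t(T)+\pi_{t'}(T)\qquad\text{for all }t'\le t.
\end{equation}

We use two random subsets of $\cL$, both independent of the clocks. The set $R$ contains each $i\in\cL$ independently with probability $y_i$. To define the second set, put
\[
u_i=|x_i-\tfrac12|,\qquad \omega_i=\frac{u_i^2}{b+x_i}.
\]
As a function of $x_i$, the quantity $\omega_i$ is convex and equals $s$ at both ends of $[s,1]$. So $\omega_i\le s$. Let $D=\{i\in\cL:b+\omega_i<\lambda\}$, where $\lambda$ is uniform in $[0,1]$. Then
\begin{equation}\label{eq:D}
\E\pi_t(D)=b\,\pi_t(\emptyset)+\bar\pi_t,\qquad\text{where }\ \bar\pi_t=\int_0^s\pi_t(\{i\in\cL:\omega_i<r\})\,dr.
\end{equation}

\subsection{The Large Coordinates}

\begin{lemma}\label{lem:slice}
For $t\in[0,1]$ and $0<\rho\le\nu\le w$,
\begin{align*}
w\,H(O_\cL,O_\cS)\preceq{}&w\big(\Gamma\,\E\varphi_t(R)-\E\varphi_t(D)\big)+(w-\nu)\,\pi_t(\emptyset)\\
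&+\Gamma(\nu-s\rho)\,\E\pi_t(R)+\rho\min_{t'\le t}\bar\pi_{t'}.
\end{align*}
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_t$, $\pi=\pi_t$, $\kappa=\rho/w$ and $\vartheta=\rho/\nu$. Fix any $t'\le t$. No vector produced below depends on $t'$, so we may take the minimum over $t'$ at the end.

\emph{Step 1: an ordering of $\cL$.}
Let $a(v)=v^2/(b+\frac12+v)$, which increases from $0$ to $s$ on $[0,\frac12]$. For $i\in\cL$, let $v_i\in[u_i,\frac12]$ solve
\begin{equation}\label{eq:level}
\Big(\frac1b-\kappa\Big)v^2+\kappa\,a(v)(b+x_i)=\frac{u_i^2}{b}.
\end{equation}
The left side is increasing in $v$. If $x_i\ge\frac12$, the solution is $v_i=u_i$. If $x_i<\frac12$, the left side is at most $u_i^2/b$ at $v=u_i$, and at $v=\frac12$ it is at least $\frac1{4b}-\frac14+s>\frac sb\ge\frac{u_i^2}{b}$. So a solution exists.

Put $a_i=a(v_i)$ and $c_i=(\frac1b-\kappa)v_i^2$. Equation \eqref{eq:level} and $v_i\ge u_i$ give
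\[
a_i\le\omega_i\le s\le y_i,
\]
with $a_i=\omega_i$ if $x_i\ge\frac12$. Relabel $\cL$ as $1,\dots,N$ so that $v_i$ is non-increasing. Then $a_i$ and $c_i$ are non-increasing too. Set $a_{N+1}=c_{N+1}=0$ and
\[
X_i=R\cap\{1,\dots,i\},\qquad P_i=\{i+1,\dots,N\},\qquad Y_i=X_i\cup P_i.
\]
Finally, let
\[
\mu_i=\frac{x_i(1-x_i)}{b}=\frac1{4b}-\frac{u_i^2}{b},\qquad
\Delta_i=\E[\varphi(Y_i)-\varphi(Y_{i-1})]=-(1-y_i)\,\E\partial_i\varphi(Y_{i-1}).
\]
Since $Y_0=\cL$, we have $\sum_{i\le k}\Delta_i=\E\varphi(Y_k)$.

\emph{Step 2: a first bound.}
We claim that for $0\le k\le N$,
\begin{equation}\label{eq:dg}
\varphi(O_\cL\cup P_k)\preceq\sum_{i\le k}(1+b+\mu_i)\Delta_i-b\,\varphi(P_k).
\end{equation}
Transform $O_\cL\cup P_k$ into $Y_k$ by making the elements $1,\dots,k$ agree with $R$, one at a time. When $i$ is treated, the current set lies between $X_{i-1}\cup P_k$ and $Y_{i-1}$, and it is independent of the event $i\in R$. By submodularity, the expected decrease of $\varphi$ is at most
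\[
o_i(1-y_i)\,\E\partial_i\varphi(X_{i-1}\cup P_k)+(1-o_i)\frac{y_i}{1-y_i}\Delta_i.
\]
Replace $o_i$ by $x_i$. Since $x_i(1-y_i)=by_i$, the first terms sum to $b(\E\varphi(Y_k)-\varphi(P_k))$. The second term becomes $\mu_i\Delta_i$. Adding the final value $\E\varphi(Y_k)$ proves \eqref{eq:dg}.

For $k=N$, the right side of \eqref{eq:dg} equals
\[
\mathcal E=\Gamma\,\E\varphi(R)-b\,\varphi(\emptyset)-\sum_i\frac{u_i^2}{b}\Delta_i.
\]
Together with \eqref{eq:earlier} and the monotonicity of $\pi$, this gives
\begin{equation}\label{eq:first}
H(O_\cL,O_\cS)\preceq\mathcal E+\pi(\emptyset).
\end{equation}

\emph{Step 3: a second bound.}
Obtain $R'\subseteq R$ by keeping each $i\in R$ independently with probability $\vartheta a_i/y_i$. Insert the elements of $R'$ into $O_\cL$ in decreasing order of index. By submodularity, inserting $i$ decreases $H(\cdot,O_\cS)$ by at most $H(O_\cL\cup P_i,O_\cS)-H(O_\cL\cup P_{i-1},O_\cS)$. Taking expectations and summing by parts,
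\begin{equation}\label{eq:preadd}
H(O_\cL,O_\cS)\le\E H(O_\cL\cup R',O_\cS)+\vartheta\sum_k(a_k-a_{k+1})H(O_\cL\cup P_k,O_\cS).
\end{equation}

We first bound the sum in \eqref{eq:preadd}. Since $a_i\le\omega_i$ and $\pi_{t'}$ is non-increasing,
\[
\sum_k(a_k-a_{k+1})\pi_{t'}(P_k)=\int_0^s\pi_{t'}(\{i:a_i<r\})\,dr\le\bar\pi_{t'}.
\]
Put $\Pi=\sum_k(a_k-a_{k+1})\varphi(P_k)$. By \eqref{eq:earlier} and \eqref{eq:dg},
\begin{equation}\label{eq:faces}
\sum_k(a_k-a_{k+1})H(O_\cL\cup P_k,O_\cS)\preceq\sum_ia_i(1+b+\mu_i)\Delta_i-b\,\Pi+\bar\pi_{t'}.
\end{equation}

The first term on the right of \eqref{eq:preadd} is at most $\E(\varphi+\pi)(O_\cL\cup R')$. Transform $O_\cL\cup R'$ into $R$ in increasing order of index. An element $i\in O$ is removed with probability $1-y_i$, and an element $i\notin O$ is inserted with probability $y_i-\vartheta a_i$. Let $\Delta_i^\pi=\E[\pi(Y_i)-\pi(Y_{i-1})]\ge0$. Since $\varphi+\pi$ is submodular and $\partial_i\pi\le0$, the expected decrease of $\varphi+\pi$ at step $i$ is at most
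\[
o_i(1-y_i)\,\E\partial_i\varphi(X_{i-1})+(1-o_i)\beta_i(\Delta_i+\Delta_i^\pi),
\]
where
\[
\beta_i=\frac{y_i-\vartheta a_i}{1-y_i}=\frac{x_i-\vartheta a_i(b+x_i)}{b}.
\]
We have $0\le b\beta_i\le1-\vartheta/4$. This is clear if $x_i<\frac12$. Otherwise $b\beta_i=x_i+\vartheta x_i(1-x_i)-\vartheta/4$, and the bound follows from $\vartheta\le1$. Hence
\[
\E\pi(R)+\sum_i(1-o_i)\beta_i\Delta_i^\pi\le\Big(1+\frac{1-\vartheta/4}{b}\Big)\E\pi(R)=\Gamma(1-s\vartheta)\,\E\pi(R).
\]
In the terms involving $\varphi$ we replace $o_i$ by $x_i$, as in Step 2. The result is
\begin{equation}\label{eq:rest}
\E H(O_\cL\cup R',O_\cS)\preceq\mathcal E-\vartheta\sum_i\frac{a_i(1-x_i)(b+x_i)}{b}\Delta_i+\Gamma(1-s\vartheta)\,\E\pi(R).
\end{equation}
Now $1+b+\mu_i-(1-x_i)(b+x_i)/b=b+x_i$. So \eqref{eq:preadd}, \eqref{eq:faces} and \eqref{eq:rest} give
\begin{equation}\label{eq:second}
H(O_\cL,O_\cS)\preceq\mathcal E+\vartheta\Big(\sum_ia_i(b+x_i)\Delta_i-b\,\Pi+\bar\pi_{t'}\Big)+\Gamma(1-s\vartheta)\,\E\pi(R).
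\end{equation}

\emph{Step 4: combining the bounds.}
Add $w-\nu$ times \eqref{eq:first} to $\nu$ times \eqref{eq:second}. The terms involving $\pi$ and $\bar\pi$ are those in the lemma. By \eqref{eq:level}, the terms involving $\varphi$ equal $w(\Gamma\,\E\varphi(R)-K)$, where
\[
K=b\,\varphi(\emptyset)+\sum_k(c_k-c_{k+1})\,\E\varphi(Y_k)+\kappa b\,\Pi.
\]
This is a non-negative combination of values of $\varphi$. The sets that miss $i$ have total weight
\[
b+c_i(1-y_i)+\kappa ba_i=b+\omega_i,
\]
again by \eqref{eq:level}. Since $\varphi(\cL)=0$, we may add weight on $\cL$ until the total weight $A$ is at least $1$. Lemma~\ref{lem:lovasz}(a) then gives
\[
K\ge\int_0^A\varphi(\{i:b+\omega_i<\lambda\})\,d\lambda=\E\varphi(D).\qedhere
\]
\end{proof}

\subsection{Proof of the Comparison}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Let $\sigma$ solve $(e^\sigma-1)/\sigma=1/b$. The left side is $1.1540\ldots$ at $0.28$ and $1.1552\ldots$ at $0.282$, while $1/b=1.1547\ldots$. So $0.28<\sigma<0.282$. Define
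\[
G(t)=\frac{b(e^{\sigma t}-1)}{\sigma},\qquad w=G'=b+\sigma G,\qquad \nu=(b+\sigma)G,\qquad \rho=\Big(\frac\sigma s-1\Big)G.
\]
Then $G$ increases from $0$ to $1$ on $[0,1]$, and
\[
w-\nu=b(1-G),\qquad \nu-s\rho=G.
\]
For $t>0$ we have $0<\rho\le\nu\le w$, because $s<\sigma<1/(4b)$.

The function $\rho-(1-G)=(w-1)/s$ is increasing and has integral zero, while $\min_{t'\le t}\bar\pi_{t'}$ is non-increasing in $t$. Therefore
\[
\int_0^1\rho\,\min_{t'\le t}\bar\pi_{t'}\,dt\le\int_0^1(1-G)\,\bar\pi_t\,dt.
\]
Integrating Lemma~\ref{lem:slice} and using \eqref{eq:D}, we obtain
\begin{equation}\label{eq:integrated}
H(O_\cL,O_\cS)\preceq\int_0^1\Big[w\big(\Gamma\,\E\varphi_t(R)-\E\varphi_t(D)\big)+(1-G)\,\E\pi_t(D)+\Gamma G\,\E\pi_t(R)\Big]dt.
\end{equation}

Define
\begin{align*}
\Phi(t)&=\E f(R\cup B_t),& \Psi(t)&=\E f(D\cup B_t),\\
Q(t)&=\E f(\cL\cup B_t),& Z(t)&=\E f(\cL\cup B_t\cup O_\cS).
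\end{align*}
Then $\E\varphi_t(R)=\Phi-Q$ and $\E\varphi_t(D)=\Psi-Q$. By submodularity,
\[
\E f(O_\cS\mid R\cup B_t)\le\sum_{i\in\cS}o_i\,\E f(i\mid R\cup B_t)\preceq\sum_{i\in\cS}x_i\,\E f(i\mid R\cup B_t)=\Phi'(t).
\]
Thus $\E\pi_t(R)\preceq\Phi'+Q-Z$, and in the same way $\E\pi_t(D)\preceq\Psi'+Q-Z$. After these substitutions, the terms of \eqref{eq:integrated} that involve $\Phi$ and $\Psi$ form the derivative of $\Gamma G\Phi+(1-G)\Psi$. They integrate to $\Gamma\Phi(1)-\Psi(0)\le\Gamma F(y)$. Put $J=1+G/b$. Since $f(O)=H(O_\cL,O_\cS)+Z(0)$,
\begin{equation}\label{eq:remainder}
f(O)\preceq\Gamma F(y)+Z(0)+\int_0^1\Big[J(Q-Z)-\frac wb\,Q\Big]dt.
\end{equation}

It remains to show that the last two terms together are $\preceq0$. Every clock has rate at most $s$. By Lemma~\ref{lem:lovasz}(a) and (c), both $e^{st}Q(t)$ and $e^{st}Z(t)$ are therefore non-decreasing. Next, apply Lemma~\ref{lem:lovasz}(b) and (c) to $T\mapsto\E f(\cL\cup B_t\cup T)$, with $\cS$ ordered by non-increasing $x_i$. This gives $bQ(t)\preceq Z(t)$.

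Let $t_0=0.755$. We have $t+0.14t^2\le G/b\le t+0.155t^2$ on $[0,1]$, and $0.133<s<0.134$. Hence
\[
\int_0^{t_0}Je^{-st}\,dt\ge\int_0^{t_0}(1+t+0.14t^2)(1-0.134t)\,dt>1.001,
\]
so $\int_0^{t_0}JZ\,dt\ge Z(0)$. For $t>t_0$ we use $bQ\preceq Z$. Then \eqref{eq:remainder} becomes
\[
f(O)\preceq\Gamma F(y)+\int_0^1c(t)Q(t)\,dt,\qquad
c=\begin{cases}(1-\sigma)G/b&\text{on }[0,t_0],\\ -b-(\sigma-s)G/b&\text{on }(t_0,1].\end{cases}
\]
The function $c$ is non-negative up to $t_0$ and negative afterwards, and $e^{st}Q(t)$ is non-decreasing. So
\[
\int_0^1cQ\,dt\le e^{st_0}Q(t_0)\int_0^1ce^{-st}\,dt.
\]
On $[0,t_0]$ we have $(1+0.155t)e^{-st}\le e^{0.022t}\le1.02$. This part of the last integral is therefore at most $0.72\cdot1.02\cdot t_0^2/2<0.21$. On $(t_0,1]$ we have
\[
-ce^{-st}\ge(0.866+0.146t)(1-0.134t)\ge0.87,
\]
so this part is at most $-0.87\cdot0.245<-0.21$. The integral is negative, and we conclude that $f(O)\preceq\Gamma F(y)$.

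Finally, $g_i$ is the sum of the coefficients of $o_i$ in all the places where we replaced $o_i$ by $x_i$. Each coefficient is a multiple of an expected marginal value of $i$ under $f$ or $f-\ell$. The multipliers have total absolute value $O(1)$, because $w$ and $J$ are bounded and $\sum_k(a_k-a_{k+1})\le s$. To sample $\hat g$, draw $t$ uniformly, draw $B_t$, $R$ and $D$, and evaluate the $O(n^2)$ marginal values involved.
\end{proof}

\section{Matroid and Knapsack Constraints}

By scaling, assume that $V_j=1$ for all $j$. Fix a feasible set $O$ with $f_j(O)\ge1$ for all $j$. We may assume that $\eps\le1/20$. Set
\[
\delta=\frac{\eps}{20},\qquad \zeta=\frac{\delta^2}{1000(m+d)},\qquad \eta=\frac{\delta\zeta}{d+1}.
\]
The algorithm is as follows. Its three stages are described in the next three subsections.

\medskip
\begin{algorithm}[H]
\caption{\textsc{Main}}\label{alg:main}
\For{all disjoint $A,E\subseteq\N$ of size at most $m/(\delta\eta)$ such that $A$ is feasible}{
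 Define $\tilde f_1,\dots,\tilde f_m$ by \eqref{eq:envelope}, and let $B_k'=B_k-w_k(A)$\;
 $\N'\gets\{i\notin A\cup E: w_k(i)\le\zeta B_k'\text{ for all }k\}$\;
 Let $\M'$ be the contraction of $\M$ by $A$, restricted to $\N'$\;
 $\cP\gets\{x\in\cP(\M'):\langle w_k,x\rangle\le B_k'\text{ for all }k\}$\;
 $y\gets\textsc{Optimize}(\tilde f_1,\dots,\tilde f_m,\cP)$\;
 Obtain $z$ by rounding $(1-\delta)y$ down to multiples of $2^{-\lceil\log_2(n/\delta)\rceil}$\;
 $S\gets A\cup\textsc{DyadicPipage}(\M',z)$\;
 \lIf{$S$ is feasible and $f_j(S)\ge\alpha-\eps$ for all $j$}{\Return $S$}
}
\end{algorithm}

\subsection{Enumerate Elements}

For monotone functions, one guesses the elements of $O$ that have large marginal values, and there are few of them. Without monotonicity this count fails: subsets of $O$ can be worth far more than $O$, and marginal values can be very negative. We modify the functions instead. For disjoint sets $A,E$ and $S\subseteq\N\setminus(A\cup E)$, define the Lipschitz envelope
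\begin{equation}\label{eq:envelope}
\tilde f_j(S)=\min_{T\subseteq\N\setminus(A\cup E)}\big\{f_j(A\cup T)+\eta\,|S\triangle T|\big\}.
\end{equation}
Each value can be computed in polynomial time by submodular minimization \cite{Sch00}.

\begin{lemma}\label{lem:envelope}
Each $\tilde f_j$ is non-negative, submodular and $\eta$-Lipschitz, and $\tilde f_j(S)\le f_j(A\cup S)$. There are sets $A\subseteq O$ and $E\subseteq\N\setminus O$, each of size at most $m/(\delta\eta)$, for which $\tilde f_j(O\setminus A)\ge1-2\delta$ for every $j$.
\end{lemma}

\begin{proof}
Non-negativity, the Lipschitz bound and the upper bound are immediate. For submodularity, let $T$ and $T'$ attain the minimum for $S$ and $S'$. Use $T\cup T'$ for $S\cup S'$ and $T\cap T'$ for $S\cap S'$. The claim follows from the submodularity of $f_j$ and the inequality
\[
|(S\cup S')\triangle(T\cup T')|+|(S\cap S')\triangle(T\cap T')|\le|S\triangle T|+|S'\triangle T'|,
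\]
which holds element by element.

Call $X\subseteq O$ \emph{critical} if $|X|\le1/\eta$ and $f_j(O\setminus X)<(1-\delta)f_j(O)$ for some $j$. By submodularity, the loss from removing several disjoint sets from $O$ is at least the sum of their separate losses. Since $f_j\ge0$, a family of disjoint critical sets has at most $1/\delta$ members for each $j$. Let $A$ be the union of a maximal such family.

Similarly, call $Y\subseteq\N\setminus O$ critical if $|Y|\le1/\eta$ and $f_j(O\cup Y)<(1-\delta)f_j(O)$ for some $j$. The losses from adding disjoint sets are also superadditive. Let $E$ be the union of a maximal disjoint family of these sets. Both $A$ and $E$ have size at most $m/(\delta\eta)$.

Now take $S=O\setminus A$ and any $T$ in \eqref{eq:envelope}. If $|S\triangle T|>1/\eta$, the expression being minimized exceeds $1$. Otherwise neither $X=S\setminus T$ nor $Y=T\setminus S$ is critical, by maximality. Submodularity applied to $A\cup T$ and $O$ then gives
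\[
f_j(A\cup T)\ge f_j(O\cup Y)+f_j(O\setminus X)-f_j(O)\ge(1-2\delta)f_j(O).\qedhere
\]
\end{proof}

\subsection{Finding a Common Fractional Solution}

If some objective is unsatisfied at $h(x)$, then Theorem~\ref{thm:compare} gives a hyperplane that separates $x$ from the unknown solution. We move in the direction of its normal, as in the perceptron algorithm. Let $v=1-3\delta$, and let $\tilde F_j$ be the multilinear extension of $\tilde f_j$.

\medskip
\begin{algorithm}[H]
\caption{\textsc{Optimize}$(\tilde f_1,\dots,\tilde f_m,\cP)$}\label{alg:opt}
$x\gets0$\;
\For{$\lceil3C^2n^2/\delta^2\rceil$ rounds}{
 Estimate every $\tilde F_j(h(x))$ to additive error $\delta$ by sampling\;
 \lIf{all estimates are at least $\alpha v-2\delta$}{\Return $h(x)$}
 Choose $j$ with a smaller estimate, and sample $\hat g$ for $(\tilde f_j,x)$ by Theorem~\ref{thm:compare}\;
 $x\gets$ the Euclidean projection of $x+\frac{2\delta}{C^2n}\hat g$ onto $\cP$\;
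}
\Return $0$\;
\end{algorithm}

\begin{lemma}\label{lem:opt}
Suppose that some set $O'$ has $\one_{O'}\in\cP$ and $\tilde f_j(O')\ge v$ for every $j$. Then with probability at least $4/5$, Algorithm~\ref{alg:opt} returns $y\in\cP$ with $\tilde F_j(y)\ge\alpha v-3\delta$ for every $j$. It runs in polynomial time.
\end{lemma}

\begin{proof}
The output lies in $\cP$ because $\cP$ is down-closed. The values of each $\tilde f_j$ lie in an interval of length at most $n$. By Hoeffding's inequality, polynomially many samples make all the estimates accurate with probability at least $9/10$.

Consider a round in which the estimates are accurate and the algorithm does not return. The chosen objective has $\tilde F_j(h(x))<\alpha v-\delta$. Theorem~\ref{thm:compare} gives
\[
\langle g,\one_{O'}-x\rangle\ge v-\Gamma(\alpha v-\delta)\ge2\delta.
\]
Projection does not increase the distance to $\one_{O'}$. With step size $\lambda=2\delta/(C^2n)$, the quantity $\|x-\one_{O'}\|_2^2$ therefore decreases in expectation by at least
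\[
4\lambda\delta-\lambda^2C^2n=\frac{4\delta^2}{C^2n}.
\]
It starts at no more than $n$ and is non-negative. So the expected number of rounds completed before the first return or inaccurate estimate is at most $C^2n^2/(4\delta^2)$. By Markov's inequality, the probability that the loop ends with neither event is at most $1/12$.

The polytope $\cP$ has a separation oracle. The ellipsoid method thus finds a point of $\cP$ exponentially close to each projection, and this error is negligible compared with the decrease above.
\end{proof}

\subsection{Rounding}

We use the moves of randomized pipage rounding \cite{CCPV11,CVZ10}, but remove one binary digit of the vector at a time, as in discrepancy theory \cite{LSV86}. Each coordinate then moves at most once per phase. This lets us bound the variance without monotonicity.

\medskip
\begin{algorithm}[H]
\caption{\textsc{DyadicPipage}$(\M,z)$, for $z\in\cP(\M)$ with entries in $2^{-K}\mathbb Z$}\label{alg:round}
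\For{$q=2^{-K},2^{-K+1},\dots,1/2$}{
 \While{some coordinate is \emph{odd}, that is, an odd multiple of $q$}{
  Find $\mathbf d=\one_{\{i\}}$ or $\mathbf d=\one_{\{i\}}-\one_{\{i'\}}$, on odd coordinates $i\ne i'$, with $z\pm q\mathbf d\in\cP(\M)$\;
  $z\gets z+\xi q\mathbf d$ for a uniformly random sign $\xi$\;
 }
}
\Return $\{i:z_i=1\}$\;
\end{algorithm}

\begin{theorem}\label{thm:round}
Algorithm~\ref{alg:round} runs in time polynomial in $n$ and $K$ and returns an independent set $S$. For every non-negative $\eta$-Lipschitz submodular $f$ with $F(z)>0$ and every $\delta\in(0,1/12]$,
\[
\Pr\big[f(S)<(1-6\delta)F(z)\big]\le\frac{80\eta}{\delta^2F(z)}.
\]
For every weight vector $w\ge0$, we have $\E w(S)=\langle w,z\rangle$ and $\operatorname{Var}w(S)\le2\|w\|_\infty\langle w,z\rangle$.
\end{theorem}

\begin{proof}
\emph{The moves exist.}
In the phase with step $q$, all coordinates are multiples of $q$. So every rank inequality that is not tight has slack at least $q$, and every odd coordinate is at least $q$. If no tight set contains an odd coordinate, any odd coordinate can move alone.

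Otherwise, let $T$ be a minimal tight set containing an odd coordinate. Its rank is a multiple of $2q$, so it contains two odd coordinates $i,i'$. No tight set contains exactly one of them, since its intersection with $T$ would contradict minimality. Hence $\one_{\{i\}}-\one_{\{i'\}}$ is a valid direction.

A valid direction can be found by testing all candidates. Each move makes its coordinates even, so a phase has at most $n$ moves. The final vector is integral.

\emph{One phase.}
Condition on the vector $z^0$ at the start of a phase. Let $U$ be its set of odd coordinates, and let $z^1$ be the vector at the end of the phase. The phase stays in the box with lowest vertex $z^0-q\one_U$ and highest vertex $z^0+q\one_U$. The values of $F$ at the vertices form a non-negative submodular function on $U$, and their average is $F(z^0)$. By Lemma~\ref{lem:quarter}, every vertex has value at most $4F(z^0)$.

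For $i\in U$, let $a_i$ be the value of $\partial_iF$ just before $i$ moves. Mixed second derivatives of $F$ are non-positive. So a move changes $F$ by at least $\xi q(a_i-a_{i'})$, or by exactly $\xi qa_i$ if $i$ moves alone. The sum $X$ of these lower bounds is a sum of martingale differences. We have $F(z^1)\ge F(z^0)+X$ and
\[
\E X^2\le2q^2\,\E\sum_{i\in U}a_i^2\le2\eta q\,\E\sum_{i\in U}q|a_i|.
\]
Let $U^+$ contain the coordinates that move up and have $a_i>0$. Let $U^-$ contain those that move down and have $a_i<0$. Each sign is drawn after $a_i$ is determined, so
\[
\E\sum_{i\in U}q|a_i|=\E\sum_{i\in U^+\cup U^-}2q|a_i|.
\]

Fix an outcome of the phase. Start at the lowest vertex and raise the coordinates of $U^+$ by $2q$, in the order in which they moved. Just before $i$ is raised, this vertex lies below the vector that the algorithm held just before $i$ moved. Raising $i$ therefore increases $F$ by at least $2qa_i$. It follows that $\sum_{i\in U^+}2qa_i\le4F(z^0)$. Starting at the highest vertex and lowering the coordinates of $U^-$ gives $\sum_{i\in U^-}2q|a_i|\le4F(z^0)$ in the same way.

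Thus $\E X^2\le16\eta qF(z^0)$. By Chebyshev's inequality,
\begin{equation}\label{eq:phase}
\Pr\big[F(z^1)<(1-\delta q^{1/4})F(z^0)\big]\le\frac{16\eta\sqrt q}{\delta^2F(z^0)}.
\end{equation}

\emph{All phases.}
Over the phases, $\sum q^{1/4}<6$ and $\sum\sqrt q<2.5$. Until the event in \eqref{eq:phase} first occurs, each phase starts with value at least $(1-6\delta)F(z)\ge F(z)/2$. A union bound over the first such phase proves the tail bound.

The weight of the current vector is a martingale. Odd coordinates are at least $q$, so the conditional variance in one phase is at most $2q^2\sum_{i\in U}w_i^2\le2q\|w\|_\infty\langle w,z^0\rangle$. Taking expectations and using $\sum q<1$ proves the last claim.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
There are $n^{O(m/(\delta\eta))}$ iterations, and each takes polynomial time. Any set that is returned meets the guarantee. It suffices to show that the iteration with the sets $A,E$ of Lemma~\ref{lem:envelope} succeeds with probability at least $1/2$.

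Since $w_k(O\setminus A)\le B_k'$, at most $d/\zeta$ elements of $O\setminus A$ lie outside $\N'$. So $O'=O\cap\N'$ satisfies $\one_{O'}\in\cP$ and
\[
\tilde f_j(O')\ge1-2\delta-\eta d/\zeta\ge v.
\]
By Lemma~\ref{lem:opt}, with probability at least $4/5$ we have $\tilde F_j(y)\ge\alpha-5\delta$ for every $j$. Scaling by $1-\delta$ and rounding down then give
\[
\tilde F_j(z)\ge(1-\delta)(\alpha-5\delta)-\delta\ge\alpha-7\delta\ge0.4,\qquad \langle w_k,z\rangle\le(1-\delta)B_k'.
\]

Apply Theorem~\ref{thm:round}. Each $\tilde f_j$ falls below $(1-6\delta)(\alpha-7\delta)\ge\alpha-\eps$ with probability at most $200\eta/\delta^2$. By Chebyshev's inequality, each residual budget is exceeded with probability at most $2\zeta/\delta^2$. (If $B_k'=0$, then $w_k$ vanishes on $\N'$.) These probabilities sum to at most $1/4$.

If none of these events occurs, then $S$ is feasible and $f_j(S)\ge\tilde f_j(S\setminus A)\ge\alpha-\eps$ for every $j$. The success probability is at least $\frac45\cdot\frac34>\frac12$.
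\end{proof}

\section{Hardness for Two Objectives}

We first give a small symmetric instance in which every symmetric solution is poor for one of the two objectives. We then hide its good solution from the algorithm.

\subsection{A Symmetric Instance}

Let $\theta=\sqrt3-1$, so that $\theta^2=1-\alpha$ and $\theta^2+2\theta=2$. For an integer $r$, take a ground set $X$ with $2r+2$ elements, whose coordinates we call $u,u',p_1,\dots,p_r,q_1,\dots,q_r$. Let $\bar u$, $\bar p$ and $\bar q$ be the averages of the three groups of coordinates. Define
\[
F_1=\sum_{i=1}^rp_i(1-q_i),\qquad
F_2=\frac{\bar q\,(1-uu')+\theta\,(u+u'-2uu')}{\sqrt3}.
\]
Both functions are multilinear and non-negative, and their mixed derivatives are non-positive. So they are the multilinear extensions of non-negative submodular functions. They are invariant under permuting the indices $i$ and under exchanging $u$ with $u'$. Averaging a vector $z$ over this group gives the vector $\bar z$ in which each coordinate is replaced by the average of its group.

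\begin{lemma}\label{lem:gap}
If $r\bar p\le1+1/r$, then $\min\{F_1(\bar z),F_2(\bar z)\}\le\alpha+1/r$. On the other hand, both functions are at least $1-1/r$ at the $0/1$ vector $z^*$ whose nonzero coordinates are $u,p_1,q_2,\dots,q_r$.
\end{lemma}

\begin{proof}
If $\bar q\ge1-\alpha$, then $F_1(\bar z)=r\bar p(1-\bar q)\le\alpha+1/r$. Otherwise $\bar q<\theta^2$, and
\[
\sqrt3\,F_2(\bar z)\le\theta^2(1-\bar u^2)+2\theta\bar u(1-\bar u)=\theta^2+2\theta\bar u-2\bar u^2\le\tfrac32\theta^2=\sqrt3\,\alpha.
\]
Finally, $F_1(z^*)=1$ and $F_2(z^*)=(1-1/r+\theta)/\sqrt3\ge1-1/r$.
\end{proof}

\subsection{Proof of the Main Result}

We use the following smoothing lemma.

\begin{lemma}[Lemma 3.2 in \cite{Von13}]\label{lem:smooth}
Let $F$ be the multilinear extension of a non-negative submodular function on $X$ that is invariant under a group of permutations, and let $\bar z$ be the average of $z$ over the group. For every $\delta>0$ there are $\tau>0$ and a differentiable function $\widehat F:[0,1]^X\to\R_{\ge0}$ such that $|\widehat F-F|\le\delta$, the gradient of $\widehat F$ is coordinatewise non-increasing, and $\widehat F(z)=\widehat F(\bar z)$ whenever $\|z-\bar z\|_\infty\le\tau$.
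\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Objectives can be repeated, so we may assume that $m=2$. Choose $r$ so that $\alpha+2/r<(\alpha+\eps)(1-2/r)$. Apply Lemma~\ref{lem:smooth} to $F_1$ and $F_2$ with $\delta=1/r$, and let $\tau$ be the smaller of the two radii.

Let $n_0$ be a large integer. The ground set consists of three public groups, of sizes $2n_0$, $r^3n_0$ and $rn_0$. Split each group uniformly at random into equal blocks, one block per coordinate. The first group gives blocks of size $n_0$ for $u,u'$. The second gives blocks of size $r^2n_0$ for the $p_i$. The third gives blocks of size $n_0$ for the $q_i$. For a set $S$, let $z(S)$ list the fraction of each block that lies in $S$, and define
\[
f_j(S)=\widehat F_j(z(S)).
\]
These functions are non-negative. They are submodular because the gradients of the $\widehat F_j$ are non-increasing.

Impose the constraint $|S|\le(r^2+r)n_0$, and set $V_1=V_2=1-2/r$. The union of the blocks selected by $z^*$ has exactly this size. By Lemma~\ref{lem:gap}, it achieves both targets.

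The vector $\overline{z(S)}$ depends only on the public groups. Call $S$ \emph{balanced} if $\|z(S)-\overline{z(S)}\|_\infty\le\tau$. By Hoeffding's inequality for sampling without replacement, a fixed set is unbalanced with probability at most $4(r+1)e^{-2\tau^2n_0}$.

Fix the random bits of an algorithm that makes at most $Q$ queries, and run it with the answers $\widehat F_j(\overline{z(S)})$. Its queries and output in this run do not depend on the blocks. With probability at least $1-4(Q+1)(r+1)e^{-2\tau^2n_0}$, all of these sets are balanced. In that case the run on $f_1,f_2$ is identical. If its output $S$ is feasible, then $r\bar p\le1+1/r$, and Lemma~\ref{lem:gap} gives
\[
\min_jf_j(S)\le\alpha+2/r<(\alpha+\eps)V_1.
\]
Averaging over the random bits, a constant success probability requires $Q=\exp(\Omega_\eps(n_0))$. Since $n=(r^3+r+2)n_0$, the theorem follows.
\end{proof}

\section{Conclusion}

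For any fixed number $m\ge2$ of non-negative submodular objectives, the optimal simultaneous approximation ratio is $2\sqrt3-3$. The constant is the same for a cardinality constraint, for a matroid, for a fixed number of knapsacks, and for a matroid combined with knapsacks.

Two questions remain. The first is the value of the single-objective threshold $\chi$. Our lower bound does not transfer to it, because with one objective an algorithm may give up one part of the hard instance in favor of the other. The second is whether Theorem~\ref{thm:alg} can be derandomized, for example with the extended multilinear extension used in \cite{BF25,CGLSZ26a}. The reduction in Section~4.1 is already deterministic, so only the optimization and rounding stages would need to change.

\end{document}
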